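# Beating 50% Fill in B-trees Subject to Arbitrary Insertions

Claude

*Autonomous unpublished manuscript*

## Abstract

A B-tree that splits its full leaves evenly keeps them half full, and no deterministic splitting rule guarantees asymptotically more. Better bounds are known when insertions arrive at uniformly random positions, either singly or in batches of a known fixed length. We show that no assumption on the workload is needed to beat one half. We give a randomized splitting algorithm whose fill exceeds 50% by an absolute (though very small) constant on every insertion sequence, with probability tending to one. We also show that no splitting algorithm can guarantee more than $1-1/e\approx 63\%$, so Yao's 69% bound for random insertions cannot be matched in the worst case.

## 1 Introduction

The space used by a B-tree is dominated by its leaves, and the space used by the leaves is determined by how they are split. Bender et al. [1] isolate this question as the ***block-splitting problem***. Keys arrive online and are stored in sorted order in ***blocks*** of at most $B$ consecutive keys. A block that reaches $B+1$ keys must be split in two, and splits are permanent. The algorithm chooses where to split, and which block receives a key that falls between two blocks. If $N_n$ blocks are in use after $n$ insertions, the ***fill*** is $n/(BN_n)$.

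Even splitting guarantees fill $1/2$. Yao [10] showed that under uniformly random insertions its fill is about $\ln 2\approx 0.69$. Bender et al. [1] considered ascending batches of a fixed length $r$, each inserted at a uniformly random position. They showed that for every $r$, some algorithm chosen with knowledge of $r$ has fill at least about $0.555$. They asked whether 50% can be beaten when $r$ is unknown, when it varies from batch to batch, or when it is only a lower bound on the batch length.

These are special cases of a more basic question: *can one splitting algorithm beat 50% on every insertion sequence?* A deterministic algorithm cannot. An adversary that keeps inserting inside the larger part of the latest split forces a split at least once every $(B+1)/2$ insertions. We therefore consider randomized algorithms against an ***oblivious*** adversary, which knows the algorithm but fixes the sequence without seeing its random choices.

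**Results.** We answer the question affirmatively. Throughout, $\varepsilon=10^{-23}$.

**Theorem 1.** *For every $B$ there is a randomized splitting algorithm such that, for every insertion sequence and every $n$,*
$$\mathbb E[N_n]\le (2-\varepsilon)\frac nB+O(1),$$
*where the $O(1)$ term is an absolute constant.*

**Theorem 2.** *For every $B$ there is a randomized splitting algorithm that, on every insertion sequence, has fill at least $1/2+\varepsilon/8$ with probability $1-o(1)$ as $n\to\infty$. The $o(1)$ term depends only on $n$ and $B$.*

The algorithms know nothing about the sequence, not even its length. Conditioning on the positions of the batches, we obtain positive answers to Open Problems 3 and 4 of [1]. We complement these results with an impossibility result.

**Theorem 3.** *Let $\lambda<e/(e-1)$ and let $B$ be sufficiently large. For every randomized splitting algorithm and infinitely many $n$, some insertion sequence has $\mathbb E[N_n]\ge\lambda n/B$. This holds even for batches of varying lengths at uniformly random positions, with each length announced when its batch begins.*

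| Workload | Fill as $B\to\infty$ | Reference |
|---|---|---|
| Single keys, random positions | $\ln 2$, by even splitting | [10] |
| Known fixed batch length, random positions | at least $0.555$ | [1] |
| Arbitrary, deterministic algorithms | exactly $1/2$ | folklore |
| Arbitrary, randomized algorithms | at least $1/2+\Omega(1)$ | Theorems 1, 2 |
| Varying batch lengths, random positions | at most $1-1/e$ | Theorem 3 |

*Table 1: Bounds on fill for different workloads.*

**Remark.** Our $\varepsilon$ has no practical significance, and we have not optimized it. The point is that it does not depend on $B$, whereas deterministic algorithms guarantee only $1/2+O(1/B)$. As in [1], we count blocks and do not charge for the algorithm's bookkeeping.

**Related work.** Structures that may move keys between existing nodes can be nearly full [5, 9], but the block-splitting problem forbids such moves. Our starting point is a rule that splits at the newly inserted key. On random inputs this is quicksort with a cutoff [7]. We use it because it satisfies a weak form of history independence [8] on all inputs. History independence has been used against oblivious adversaries for dynamic partitioning [4] and list labeling [3], and later work on list labeling gained by also adapting to the input [2]. Our approach follows the same outline. The constant in Theorem 3 arises much as it does in ski rental [6].

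**Open Problems.**

1. What is the optimal worst-case fill? We place it in $(1/2,\,1-1/e]$ but do not determine it.
2. What is the optimal fill for random positions and varying batch lengths?

**Paper organization.** Section 2 describes the baseline rule, and Section 3 outlines the proof. Section 4 proves a counting lemma about insertion sequences. Sections 5 and 6 analyze two algorithms, which Section 7 combines to prove Theorems 1 and 2. Section 8 proves Theorem 3.

## 2 Preliminaries

### 2.1 Intervals and cuts

Let $t(z)$ be the time at which key $z$ is inserted. To avoid boundary cases, we imagine infinitely many ***dummy*** keys below and above the real keys. They are present from the start and count toward ranks, but are not stored. The ***tracked*** keys are the real keys and the largest lower dummy. The predecessor of a new key is always tracked.

For present keys $u<v$, the ***interval*** $[u,v)$ consists of the keys $x$ with $u\le x<v$. Its ***size*** is the number of present keys in it, and its ***final size*** is its size at time $n$.

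A ***cut*** is a separator permanently attached immediately before or after a real key. A "cut at $z$" is attached immediately before $z$. The following standard observation lets us place cuts early.

**Lemma 4.** *Suppose an online procedure maintains a growing set of cuts such that every $B+1$ consecutive real keys are separated by a cut. Then there is a splitting algorithm that makes at most as many splits as there are cuts.*

*Proof.* When a block reaches $B+1$ keys, split it at one of the cuts that separate its keys. When a new key falls between two blocks, let the cut between them determine its side. ∎

### 2.2 Splitting at the new key

Fix a capacity $\kappa\le B$ and let $\rho=2/(\kappa(\kappa+1))$. We maintain a collection of intervals called ***virtual blocks***. Initially there is one, chosen uniformly from the $1/\rho$ intervals of size at most $\kappa$ that contain the tracked dummy.

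When inserting $z$ brings a virtual block $[u,v)$ to size $\kappa+1$, we replace that block by $[u,z)$ and $[z,v)$. We then call $z$ a ***virtual cut*** and call $I(z)=[u,v)$ its ***parent interval***. Every later virtual block with endpoint $z$ lies inside $I(z)$.

**Lemma 5.** *Fix any insertion sequence. At every time, each interval of size at most $\kappa$ that contains a tracked key is a virtual block with probability exactly $\rho$. Each insertion creates a virtual cut with probability $\kappa\rho$.*

*Proof.* We use induction on time. Let $z$ be the new key.

An interval with old endpoints whose size is still at most $\kappa$ is a virtual block if and only if it was one before. An interval $[u,z)$ of size at most $\kappa$ is a virtual block if and only if $[u,v)$ was one before, where $v$ is the unique key for which $[u,v)$ now has size $\kappa+1$. Intervals $[z,v)$ are symmetric.

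Finally, exactly $\kappa$ intervals of size $\kappa$ receive $z$, and at most one of them is a virtual block. ∎

With $\kappa=B$, Lemmas 4 and 5 give
$$\mathbb E[N_n]\le 1+\frac{2n}{B+1}.$$
This proves Theorem 1 for $B<2\cdot10^{22}$. For larger $B$ we use the following parameters, which are fixed in Sections 4 through 7.1:
$$s=\lfloor 10^{-19}B\rfloor\ge 2000,\qquad \alpha=10^8s,\qquad \kappa=B-s .$$
In Sections 4 through 6 we also assume $n\ge100B$.

## 3 Technical Overview

**Main objective.** Splitting at the new key also has fill only $1/2$. Its advantage is that Lemma 5 gives the exact probability of every block on every input, so the adversary cannot steer it. It also wastes space in a recognizable way. When the new key is near the end of a block, the split leaves a tiny block and a nearly full one, and the latter may soon split again. We want to save one of these two splits.

**First challenge: the first split comes too early.** We must make the first split before seeing where the second will be. *Lookahead splitting* (Section 5) runs the virtual process with capacity $B-s$, so a real block can absorb $s$ more keys before committing to a cut. It can then sometimes use the second cut and skip the first.

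The smaller capacity costs about $2sn/B^2$ extra cuts. We recover this cost from virtual blocks that split but never outgrow a real block. The recovery fails only at *extreme* keys, such as those inserted by a sweep through the key space.

**Second challenge: sweeps.** *Frame splitting* (Section 6) handles inputs with many extreme keys. It avoids tiny blocks by moving certain cuts inward by at most $\alpha$ positions, while preserving an exact invariant like Lemma 5. This costs only $O(\alpha^2n/B^3)$ extra cuts. When two insertions are close in both rank and time, the second often asks for a cut that the first already made. If this happens often, we save $\Omega(\alpha n/B^2)$ cuts.

**Combining the two.** Every sequence has many pairs of keys that help lookahead splitting, unless it has many extreme keys. In that case it has many pairs that help frame splitting (Section 4). With $\alpha^2/B\ll s\ll\alpha$, the gain of one algorithm outweighs the loss of the other, so a random choice between them wins on every input.

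## 4 Counting pairs of nearby insertions

Everything in this section depends only on the insertion sequence.

**Definition 6.** If $t(z)<t(z')$, then $\operatorname{lag}(z,z')$ is the number of keys inserted during $(t(z),t(z')]$ whose rank, upon insertion, is within $2B$ of the rank of $z$.

**Lemma 7.** *Let $J$ be an interval that exists at time $t(z)$, has size at most $B$ at that time, and either contains $z$ or has $z$ as its right endpoint. If $\operatorname{lag}(z,z')<B$, then $J$ receives at most $\operatorname{lag}(z,z')$ keys during $(t(z),t(z')]$.*

*Proof.* Each of the first $B$ keys that $J$ receives after time $t(z)$ lands within $2B$ ranks of $z$. ∎

Divide the final sorted order of the real keys into ***zones*** of $\kappa$ consecutive keys; the last zone may be shorter. A zone is ***heavy*** once at least $\kappa/3$ of its keys are present. It is ***ripe*** once it or an adjacent zone is heavy. A key is ripe if its zone is ripe just after the key is inserted.

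The other keys in the zone of $z$ fall into four ***quadrants***, according to whether they are earlier or later than $z$, and smaller or larger than $z$.

**Definition 8.** A ripe key is ***extreme*** if one of its quadrants has at most $2s$ keys, and ***typical*** otherwise. A pair $(z,z')$ with $t(z)<t(z')$ is

- a ***typical pair*** if $z$ is typical, $z'$ is in the same zone, and $\operatorname{lag}(z,z')<s$;
- a ***close pair*** if the final ranks differ by less than $\alpha/4$ and $\operatorname{lag}(z,z')<\alpha/4$.

Let $T$, $P_{\rm typ}$ and $P_{\rm close}$ be the numbers of extreme keys, typical pairs and close pairs.

**Lemma 9.** *Let $T'=\max\{0,\,T-1360sn/\alpha\}$. Then*
$$P_{\rm typ}\ge \frac{sn}{200}-sT,\qquad P_{\rm close}\ge\frac{\alpha T'^2}{1360\,n}-\frac n2 .$$

*Proof.* Give each zone a clock. The clock ticks on the insertion of $w$ if, just after that insertion, the zone is ripe and has a present key within $2B$ ranks of $w$.

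At most 40 clocks tick on any insertion. To see this, list in order the zones with a present key within $2B$ ranks of $w$. Apart from the first and last, these zones have all their present keys among those $4B+1$ keys, so at most 12 of them are heavy. Every ripe zone in the list, except possibly the first two and last two, is equal or adjacent to one of these 12. This gives at most $36+4$ ripe zones.

For $\ell\le\kappa/2$, divide each clock into ***periods*** of $\ell$ consecutive ticks, the last possibly shorter. The total number of periods is at most $40n/\ell+n/\kappa+1\le41n/\ell$. A ripe key ticks the clock of its own zone, and we assign it to that period. Two keys assigned to the same period have lag less than $\ell$.

We will use the following consequence of Cauchy–Schwarz. If between $m$ and $n$ keys are placed in at most $G$ groups, then at least $m^2/(2G)-n/2$ pairs share a group.

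*Typical pairs.* At least two thirds of the keys in each complete zone are ripe, so there are at least $0.66n$ ripe keys. Take $\ell=s$. The number of pairs of ripe keys that share a period is at least
$$\frac{(0.66n)^2s}{82n}-\frac n2\ \ge\ \frac{sn}{200}.$$
In at most $sT$ of these pairs the earlier key is extreme. The rest are typical pairs.

*Close pairs.* Take $\ell=\alpha/4$. Also divide each zone into ***strips*** of $\alpha/4$ consecutive keys, the last possibly shorter. A zone with $a$ periods and $b$ strips forms an $a\times b$ grid of boxes, and two ripe keys in the same box form a close pair. The sum of $a+b$ over all zones is at most $G=170n/\alpha$.

Consider the extreme keys of one zone that have at most $2s$ later and larger keys in the zone. Partition the grid into fewer than $a+b$ diagonals, along each of which the period and the strip both increase. On each diagonal, select the first box that contains such a key. All keys in subsequent boxes of that diagonal are later and larger than this key, so there are at most $2s$ of them.

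Do the same for the other three quadrants, traversing diagonals or antidiagonals in the appropriate direction. In total we select at most $4G$ boxes, and they contain all but at most $8sG=1360sn/\alpha$ of the extreme keys. Hence $P_{\rm close}\ge T'^2/(8G)-n/2$. ∎

## 5 Analysis of lookahead splitting

**Lookahead splitting algorithm.** Run the virtual process of Section 2.2 with capacity $\kappa=B-s$. Independently ***mark*** each key with probability $1/2$. An unmarked virtual cut becomes ***due*** when it is created. A marked virtual cut $z$ becomes due when the size of $I(z)$ first exceeds $B$, if that ever happens.

Write $y\prec z$ if $y$ becomes due before $z$, or if they become due together and $y$ is older. When a real block reaches $B+1$ keys, split it at the $\prec$-first virtual cut that separates its keys.

This rule is well defined and online. Since virtual blocks have size at most $\kappa$, some virtual cut separates the keys of the block. The parent interval of the oldest such cut contains the whole block, so that cut is already due. In particular, the algorithm only uses cuts that are due.

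**Lemma 10.** *Let $p<z<q$ be virtual cuts with $p\prec z$ and $q\prec z$. If $[p,q)$ has final size at most $B$, then the algorithm never uses $z$.*

*Proof.* If $z$ were used to split a block, then $p$ and $q$ would already be due, so neither could separate the keys of that block. The $B+1$ keys of the block would then lie in $[p,q)$. ∎

We now identify two disjoint families of unused cuts.

### 5.1 Recovering the cost of the lookahead

**Lemma 11.** *The expected number of unused virtual cuts whose parent interval has final size at most $B$ is at least $\rho\,(s(n-B)-2sT)$.*

*Proof.* Call an interval ***borderline*** if its endpoints are real and its final size is in $(\kappa,B]$. There are at least $s(n-B)$ borderline intervals. Call one ***late*** if its size exceeds $\kappa-s$ just after its second endpoint is inserted.

Let $z$ be the second endpoint of a late interval. The interval contains the $\kappa$ keys adjacent to $z$ on one side in the final order, and fewer than $2s$ of them arrive after $z$. These $\kappa$ keys lie in the zone of $z$ and one adjacent zone, so one of the two zones is heavy at time $t(z)$. They also include all keys of the zone of $z$ on that side. Therefore $z$ is extreme. Each key is an endpoint of at most $2s$ borderline intervals, so at most $2sT$ intervals are late.

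Now let $[p,q)$ be borderline and not late. By Lemma 5, with probability $\rho$ it is a virtual block just after its second endpoint is inserted. In that case it is later split at a virtual cut $y$ with $I(y)=[p,q)$. We show that $y$ is unused.

If $y$ is marked, it never becomes due. Suppose $y$ is unmarked. After both endpoints arrive, and before $y$ does, $[p,q)$ receives at least $s$ keys. The intervals $I(p)$ and $I(q)$ contain $[p,q)$ and had size $\kappa+1$ when $p$ and $q$, respectively, were inserted. Both therefore exceed size $B$ before $t(y)$. Hence $p\prec y$ and $q\prec y$, and Lemma 10 applies.

Different intervals give different cuts $y$, which completes the proof. ∎

### 5.2 Skipping the first of two cuts

**Lemma 12.** *The expected number of unused virtual cuts whose parent interval has final size greater than $B$ is at least $\rho P_{\rm typ}/4$.*

*Proof.* Let $(z,z')$ be a typical pair. We treat the case $z<z'$. The other case is the same with left and right exchanged.

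Let $[z,v')$ be the interval with left endpoint $z$ that has size $\kappa+1$ just after $z'$ is inserted. It contains $z'$, because $z$ and $z'$ share a zone. Say that the pair ***succeeds*** if $[z,v')$ is a virtual block just before this insertion, $z$ is marked, and $z'$ is unmarked. By Lemma 5 and the independence of the marks, this has probability $\rho/4$.

Suppose the pair succeeds. Then $z$ and $z'$ are virtual cuts. Write $I(z)=[u,v)$, and note that $[z,v)\supseteq[z,v')$. By Lemma 7, $I(z)$ receives fewer than $s$ keys during $(t(z),t(z')]$. This has two consequences.

1. At time $t(z')$ the size of $I(z)$ is at most $B$. Thus $z$ is not yet due, and $z'\prec z$.
2. At time $t(z)$ the size of $[z,v)$ exceeded $\kappa+1-s$, so the size of $[u,z)$ was less than $s$.

Since $z$ is typical, its zone contains more than $2s$ earlier and smaller keys. By the second consequence, $u$ is in this zone. In particular $u$ is real, so it is a virtual cut. It is older than $z$, and $I(u)\supseteq I(z)$, so $u\prec z$. The interval $[u,z')$ lies within one zone, so Lemma 10 shows that $z$ is unused.

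The interval $[z,v)$ has final size greater than $\kappa$, so it contains every larger key in the zone of $z$. More than $2s$ of these keys arrive after $z$. Hence $I(z)$ has final size greater than $B$.

It remains to check that, in any execution, at most one pair with first key $z$ succeeds. If pairs succeeded on both sides of $z$, then $[u,z)$ and $[z,v)$ would both have had size less than $s$ at time $t(z)$. This is impossible, since their sizes summed to $\kappa+1$. After a success on one side, the virtual block adjacent to $z$ on that side lies within one zone and never splits again. ∎

**Corollary 13.** *The expected number of splits made by lookahead splitting is at most*
$$\frac{2n}B+1-\frac2{B^2}\left(\frac{sn}{800}-2.3\,sT\right).$$

*Proof.* The expected number of virtual cuts is $\kappa\rho n$. Subtracting the unused cuts of Lemmas 11 and 12, and applying Lemma 9, leaves at most
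$$\rho(\kappa-s)n+\rho sB-\rho\left(\frac{sn}{800}-\frac94sT\right).$$
Since $B(\kappa-s)=\kappa^2-s^2$, we have $\rho(\kappa-s)\le2/B$. Also $\rho sB\le1$ and $2/B^2\le\rho\le2.02/B^2$. ∎

## 6 Analysis of frame splitting

### 6.1 The algorithm

A ***frame*** is a triple $(u,c,v)$ of present keys with $u<c\le v$, such that $[u,c)$ has size at most $\alpha$ and $[u,v)$ has size at most $B$. A triple ***covers*** the keys in $[u,v)$. Informally, $[u,v)$ is a virtual block and $c$ is a candidate position for its next cut. Every key is covered by exactly
$$Z=\sum_{g=1}^Bg\min\{g,\alpha\}=\frac\alpha2\left(B(B+1)-\frac{\alpha^2-1}3\right)$$
frames.

Each tracked key holds a frame that covers it. Frames held by different keys may overlap.

**Frame splitting algorithm.** Initially the tracked dummy holds a uniformly random frame that covers it. A new key $z$ first copies the frame of its predecessor. To describe the update, we name keys by their ranks relative to $z$, so that $z=0$. Every tracked key $x$ holding a triple $(u,c,v)$ with $u<0<v$ performs two steps.

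1. If $c-u=\alpha+1$, replace $c$ by $0$.
2. If $v-u=B+1$, call the triple ***overfull*** and call $\max\{c,0\}$ its ***pivot***. If $x$ is the pivot, place a cut at $x$ unless one is already there. Then replace the triple as follows.
   - **(a)** If $c>0$, take $(u,0,c)$ when $x<c$, and $(0,c,v)$ when $x\ge c$.
   - **(b)** If $c\le0$ and $x<0$, take $(u,c,0)$.
   - **(c)** If $c\le0$ and $x\ge0$, let $j\in\{1,\dots,\alpha\}$ satisfy $j\equiv c\pmod\alpha$. Take $(0,j,v)$ when $j\le v$, and $(0,\,v,\,v+B+1-j)$ otherwise.

**Lemma 14.** *After every insertion, each tracked key holds a uniformly random frame among those that cover it.*

*Proof.* Fix a tracked key $x$. By induction, before Step 1 it holds one of $Z$ equally likely old frames. We show that each of the $Z$ new frames covering $x$ is the image of one of them. It follows that the update is a bijection between the two sets.

A new frame in which no entry equals $0$ is its own preimage. A frame $(u,0,v)$ with $v>0$ and $v-u>\alpha$ arises in Step 1 from $(u,u+\alpha+1,v)$.

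In the same way, consider any triple covering $x$ with $u<0<v$, $v-u=B+1$ and $1\le c-u\le\alpha$. It is held after Step 1 for exactly one old frame: itself if $c\ne0$, and $(u,u+\alpha+1,v)$ if $c=0$. The remaining new frames arise from these overfull triples, as follows.

- A frame $(u,0,v)$ with $v>0$ and $v-u\le\alpha$ comes from $(u,v,u+B+1)$ by (a).
- A frame $(u,c,0)$ comes from $(u,c,u+B+1)$ by (b).
- For a frame $(0,j,v)$, let $u=v-B-1$. There are three cases.
  - If $j-u>\alpha$, it comes from $(u,c,v)$ by (c), where $c\equiv j\pmod\alpha$ and $u<c\le\min\{0,u+\alpha\}$. Such a $c$ clearly exists when $-u\ge\alpha$. Otherwise take $c=j-\alpha$.
  - If $j-u\le\alpha$ and $x\ge j$, it comes from $(u,j,v)$ by (a).
  - If $j-u\le\alpha$ and $x<j$, it comes from $(j-B-1,c,j)$ by (c), where $c\equiv j-u\pmod\alpha$ and $1\le c-(j-B-1)\le\alpha$. Here $c\le0$ because $2\alpha\le B$. The residue of $c$ is $j-u>j$, so the output is $(0,j,B+1+u)=(0,j,v)$. ∎

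Since preimages are unique, the second case for $(0,j,v)$ gives the following fact.

> $(\star)$ If key $j$ holds $(0,j,v)$ after the update, and $j+(B+1-v)\le\alpha$, then it was the pivot. Hence there is a cut at key $j$.

Adjacent tracked keys with the same triple receive different frames only when the larger key is the pivot. By induction, keys that are not separated by a cut hold the same frame. A frame covers at most $B$ keys, so Lemma 4 turns the cuts into a splitting algorithm.

### 6.2 Reusing cuts

**Lemma 15.** *Let $P^+$ be the number of close pairs $(z,z')$ with $z<z'$. The expected number of cuts placed by frame splitting is at most $\frac\alpha Z\left(Bn-P^+/4\right)$.*

*Proof.* Each insertion has $B\alpha$ possible overfull triples. A given triple causes a new cut only if its pivot is tracked, holds that triple after Step 1, and has no cut yet. By the proof of Lemma 14, this has probability at most $1/Z$. For each close pair with $z<z'$, we exhibit $\alpha/4$ triples for which the probability is zero.

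Let $j$ be an integer in $(\alpha/4,\alpha/2]$. Let $c$ be the $j$th key after $z$ at time $t(z)$, and let $v'$ be the $(B+1)$st key after $z$ at time $t(z')$. Since the pair is close, $z<z'<c$. By Lemma 7, $[z,c)$ has size at most $3\alpha/4$ at time $t(z')$. Thus $(z,c,v')$ is one of the overfull triples at time $t(z')$, and its pivot is $c$.

Suppose $c$ is tracked and holds this triple after Step 1. We trace its frame backward in time. Every change other than rule (b) makes the newly inserted key the first or second entry. Rule (b) keeps those two entries and decreases the third. Therefore, just after time $t(z)$, the key $c$ held a frame $(z,c,v_0)$ with $v_0\ge v'$.

The interval $[z,v_0)$ has size at least $B+1$ at time $t(z')$. By Lemma 7, its size at time $t(z)$ exceeded $B+1-\alpha/4$. Since $j\le\alpha/2$, fact $(\star)$ applies at time $t(z)$, and there is already a cut at $c$.

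Distinct choices of $(z,z',j)$ give distinct combinations of a time and a triple, so the savings add. ∎

The mirror image of the algorithm, obtained by reversing the order of the keys, gains in the same way from close pairs with $z>z'$.

**Corollary 16.** *Run frame splitting or its mirror image, each with probability $1/2$. The expected number of splits is at most*
$$\frac{2n}B-\frac2{B^2}\left(\frac{\alpha T'^2}{12000\,n}-\frac n{16}-\frac{\alpha^2n}{2B}\right).$$

*Proof.* By Lemma 15, the expectation is at most $\frac\alpha Z(Bn-P_{\rm close}/8)$. The formula for $Z$ gives
$$0.99\cdot\frac2{B^2}\le\frac\alpha Z\le\frac2{B^2}\left(1+\frac{\alpha^2}{2B^2}\right).$$
Now apply Lemma 9. ∎

## 7 Combining the algorithms

### 7.1 Fill in expectation

*Proof of Theorem 1.* Section 2.2 handles $B<2\cdot10^{22}$. For larger $B$, toss a fair coin at the start, and run either lookahead splitting or the algorithm of Corollary 16. Both place at most $3n/B$ cuts in expectation on any sequence, so we may assume $n\ge100B$.

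By Corollaries 13 and 16, $\mathbb E[N_n]\le2n/B+2-\Gamma/B^2$, where
$$\Gamma=\frac{sn}{800}-2.3\,sT+\frac{\alpha T'^2}{12000\,n}-\frac n{16}-\frac{\alpha^2n}{2B}.$$
Using $T\le T'+1360sn/\alpha$ and minimizing over $T'$, we get
$$-2.3\,sT+\frac{\alpha T'^2}{12000\,n}\ \ge\ -(3128+15870)\frac{s^2n}\alpha\ \ge\ -2\cdot10^{-4}sn.$$
Our parameters also give $1/16\le0.5\cdot10^{-4}s$ and $\alpha^2/(2B)\le5\cdot10^{-4}s$. Hence
$$\Gamma\ge(12.5-2-0.5-5)\cdot10^{-4}sn=5\cdot10^{-4}sn\ge\varepsilon Bn.\qquad∎$$

### 7.2 Fill with high probability

The algorithm above is not concentrated, because its initial random choices affect the whole execution. We fix this by running many independent copies.

*Proof of Theorem 2.* Let $H=\lceil100B/\varepsilon\rceil$ and $p=\varepsilon/100$. Simulate even splitting with capacity $H$, and record its splits in a binary tree whose leaves are its current blocks. This tree depends only on the input. For $n\ge H$ it has $m\in[n/H,4n/H]$ nodes.

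Flag the root, and flag every other node independently with probability $p$ when it is created. Each node is ***governed*** by its nearest flagged ancestor, which may be itself. Each flagged node $\nu$ starts an independent copy of the algorithm of Theorem 1. This copy first receives the at most $H$ keys in $\nu$, and then every later key inserted into a leaf governed by $\nu$.

Take as cuts the splits of the simulation and of all the copies. Any $B+1$ consecutive keys either span two leaves or have all been given to the copy governing their leaf. In both cases they are separated by a cut, so Lemma 4 applies.

Let $F$ be the number of flags. With probability $1-o(1)$ we have $F\le5pn/H$. Given such flags, the expected number of cuts is at most
$$\frac{2n}H+(2-\varepsilon)\frac{n+HF}B+O(F)\le(2-0.8\varepsilon)\frac nB .$$

Given the flags, the copies are independent. A copy that governs $m_\nu$ nodes receives at most $3Hm_\nu$ keys, and makes at most that many splits. The conditional variance is therefore at most $9H^2\sum_\nu m_\nu^2$.

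Two nodes at distance $d$ in the tree have the same governor with probability $(1-p)^d$. At most $3\cdot2^d$ nodes lie within distance $d$ of any node. Taking $d=\lfloor\frac12\log_2m\rfloor$ gives
$$\mathbb E\Big[\sum_\nu m_\nu^2\Big]\le m\left(3\cdot2^d+m(1-p)^d\right)=o(m^2).$$
By Chebyshev's inequality, $N_n\le(2-\varepsilon/2)n/B$ with probability $1-o(1)$. The fill is then at least $1/2+\varepsilon/8$. ∎

## 8 An upper bound on fill

We show that whenever the fill is high, some batch length forces splits at a high rate.

*Proof of Theorem 3.* We may assume $\lambda>1$. Fix $\mu$ with $\lambda<\mu<e/(e-1)$. Suppose that, after some batches at uniformly random positions, $n\ge B$ keys are present and $\mathbb E[N_n]<\lambda n/B$.

Let $X_g$ be the expected number of blocks of size $g$. Then $y_g=(g-1)X_g/(n+1)$ is the probability that the next batch begins strictly inside a block of size $g$. We have $\sum_gy_g=1-O(1/B)$.

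We claim that some $r\in\{1,\dots,B\}$ satisfies
$$\sum_{g>B-r}y_g>\frac{\mu r}B .$$
Suppose not, and let $k=\lfloor(B/\mu)\sum_gy_g\rfloor$. Since $1/g$ is decreasing and all these tail sums are at most $\mu r/B$, summation by parts gives
$$\frac{B\,\mathbb E[N_n]}n\ \ge\ B\sum_g\frac{y_g}g\ \ge\ \mu\sum_{g=B-k+1}^B\frac1g .$$
As $B\to\infty$, the right side tends to $\mu\ln\frac\mu{\mu-1}$, which exceeds $\mu$ because $\mu<e/(e-1)$. For large $B$ this contradicts $\mathbb E[N_n]<\lambda n/B$, proving the claim.

A batch of length $r$ that begins strictly inside a block of size greater than $B-r$ forces a split, even if $r$ is announced. The value of $r$ from the claim therefore increases the expected number of blocks by more than $\mu r/B$. This value depends only on the algorithm and the earlier batch lengths, so it can be fixed in advance.

Use such a batch whenever $n\ge B$ and $\mathbb E[N_n]<\lambda n/B$, and otherwise insert a single key. Since $\mu>\lambda$, the inequality $\mathbb E[N_n]<\lambda n/B$ cannot persist forever from any point on. Thus $\mathbb E[N_n]\ge\lambda n/B$ for infinitely many $n$. For each such $n$, averaging over the positions gives a fixed sequence with the same bound. ∎

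Since $N_n\le n$ always holds, Theorem 3 also shows that the constant in Theorem 2 cannot be raised above $1-1/e$.
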